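\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\NBL}{N_{B-L}}

\begin{document}

\title{\bf Baryon Asymmetry, Third-Family Mixing\\ and the Lightest Neutrino Mass\\ in SO(10) Leptogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In SO(10) theories the Dirac neutrino masses are expected to resemble the up-type quark masses. Thermal leptogenesis has been found to require a minimal value of the lightest neutrino mass $m_1$ in this case, most recently $10^{-5}$~eV for arbitrary lepton mixing. We show that no such bound exists, and we derive the condition which takes its place. A free-energy inequality and exact see-saw inequalities give an upper bound on the non-resonant baryon asymmetry. It holds for arbitrary mixing matrices and for arbitrary rates of flavour and spectator processes. When the first-family masses are negligible, an asymmetry of the observed size is possible if and only if the heaviest Dirac neutrino is orthogonal to the lightest mass eigenstate. The third-family mixing angle must then be at least $27^\circ$ for normal and $41^\circ$ for inverted ordering. An explicit solution with exact up-quark masses works for every $m_1\le10^{-5}$~eV.
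\end{abstract}

\section{Standard model with three right-handed neutrinos}

Decays of heavy Majorana neutrinos can produce the $B-L$ excess from which sphalerons make the baryon asymmetry \cite{fy}. Buchm\"uller and Pl\"umacher obtained the observed value from an SO(10)-like pattern of masses \cite{bp,plu}. They used an ansatz for the right-handed mixings and another for the heavy masses, and they left the left-handed mixing matrix $V$ free.

Once the solar angle was known to be large, it became clear that up-quark-like Dirac masses generically \cite{branco,afs} place the lightest heavy neutrino below the Davidson--Ibarra bound \cite{di}. The asymmetry can instead come from the second heavy neutrino \cite{db05,vives,dbr}. For CKM-like $V$ this requires $m_1\gtrsim1$~meV \cite{dbr,dmr,dbs}, or $0.65$~meV if spectator processes are included \cite{dh25}. The most general study so far is a numerical scan over all $V$ by Di Bari and Hu \cite{dh26}. They find that a bound $m_1\gtrsim10^{-5}$~eV survives. They also find that the lightest heavy neutrino contributes negligibly, except at level crossings.

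We shall treat arbitrary $V$ analytically. In this section we bound the efficiency of leptogenesis without solving the flavour dynamics. Section~2 derives from this a necessary condition on $V$, statement (A), and its converse, statement (B). Section~3 contains an explicit solution, statement (C), which shows that neither of the two findings just quoted holds for all $V$.

We work in the basis where the charged lepton masses and the heavy masses $M_1\le M_2\le M_3$ are diagonal. Let $y_i$ be the columns of the Dirac mass matrix $m_D$, and put $\hat y_i=y_i/|y_i|$ and $a_i=y_i/\sqrt{M_i}$. Up to a sign, the light mass matrix is
\begin{equation}
 m=m_DM^{-1}m_D^T=\sum_ia_ia_i^T=\sum_km_k\,\nu_k\nu_k^T\;.
\end{equation}
The unit vectors $\nu_k$ are the columns of the lepton mixing matrix. For both orderings we label them so that $0<m_1\le m_2\le m_3$.

The $B-L$ asymmetry per decay of $N_i$ is a matrix in flavour space. Its one-loop expression \cite{crv,bdjm} can be written as
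\begin{equation}\label{eps}
 \varepsilon_i=\frac{w_i\hat y_i^\dagger-\hat y_iw_i^\dagger}{2i}\;,\qquad
 w_i=\frac1{8\pi v^2}\sum_{j\ne i}y_j\left[f(x_{ij})\,p_{ij}+\frac{p_{ij}^*}{x_{ij}-1}\right],
\end{equation}
where $v=174$~GeV, $p_{ij}=\hat y_i^\dagger y_j$, $x_{ij}=M_j^2/M_i^2$ and
\begin{equation}
 f(x)=f_V(x)+\frac{\sqrt x}{x-1}\;,\qquad
 f_V(x)=\sqrt x\left[(1+x)\ln\frac{1+x}x-1\right].
\end{equation}
Adding a real multiple of $\hat y_i$ to $w_i$ does not change $\varepsilon_i$. By $|w_i|$ we mean the smallest length obtainable in this way.

The inequalities $(1+x)^{-1}<\ln(1+1/x)\le[x(1+x)]^{-1/2}$ give $0<f_V\le\sqrt{1+x}-\sqrt x$. Thus $f_V$ is smaller than both $1$ and $1/(2\sqrt x)$. For $h(x)=|f(x)|+|x-1|^{-1}$ it follows that
\begin{equation}\label{h}
 r\,h(r^2)\le\frac12+\frac r{r-1}\quad(r>1)\;,\qquad
 h(x)\le\frac73\quad\left(x\le\frac14\right).
\end{equation}

We use the usual momentum-averaged kinetic equations \cite{bdp,bdjm}, with $CP$ violation in decays and inverse decays. Abundances are normalized to that of a relativistic heavy neutrino. With $z=M_i/T$ and modified Bessel functions ${\cal K}_n$,
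\begin{equation}
 \frac{dn_i}{dt}=-S_i\;,\qquad S_i=D_i\,(n_i-n_i^{\rm eq})\;,\qquad
 n_i^{\rm eq}=\tfrac12z^2{\cal K}_2(z)\;,
\end{equation}
\begin{equation}
 D_i\,dt=K_i\,z\gamma\,dz\;,\qquad \gamma={\cal K}_1/{\cal K}_2\;,\qquad
 K_i=|a_i|^2/m_*\;,
\end{equation}
where $m_*=1.08$~meV. The washout rate due to inverse decays is $W_i=D_in_i^{\rm eq}/2$, so that $\int W_i\,dt=3\pi K_i/8$.

To include spectator processes \cite{spec} at any rate, we keep the asymmetries of all standard model species as variables. Let $\Delta_a$ be the antiparticle excess of the species $a=q,u,d,l,e,H$, summed over gauge indices. For fermions it is a hermitian matrix in family space. The chemical potentials are proportional to $\xi_a=\Delta_a/\chi_a$, with the relative susceptibilities
\begin{equation}
 (\chi_q,\chi_u,\chi_d,\chi_l,\chi_e,\chi_H)=(3,\tfrac32,\tfrac32,1,\tfrac12,2)\;.
\end{equation}
The asymmetries vanish initially and obey
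\begin{equation}\label{kin}
 \frac{d\Delta_l}{dt}=\sum_iC_i+\dots\;,\qquad
 \frac{d\Delta_H}{dt}=\sum_i\tr C_i+\dots\;,
\end{equation}
\begin{equation}
 C_i=\varepsilon_iS_i-\tfrac12W_i\,\{\hat y_i\hat y_i^\dagger,\Phi\}\;,\qquad
 \Phi=\xi_l+\xi_H{\bf 1}\;.
\end{equation}
The dots stand for Yukawa interactions, sphalerons, flavour oscillations and further washout scatterings. These also govern the remaining species. They are linear in the $\Delta_a$ and conserve hypercharge. Those which violate $B-L$ have rates that are integrable at late times.

The only other property we need is that these processes do not increase the free energy stored in the asymmetries, which is proportional to
\begin{equation}
 F=\sum_a\tr\Delta_a^2/\chi_a\;.
\end{equation}
This is the linearized $H$-theorem; see \cite{bl} for washout rates written in terms of susceptibilities. A reaction with rate $\Gamma$ and stoichiometric coefficients $c_a$ adds $-\Gamma c_a\sum_bc_b\xi_b$ to $d\Delta_a/dt$, and hence $-2\Gamma(\sum_bc_b\xi_b)^2$ to $dF/dt$. For a Yukawa matrix $\lambda$ the square becomes the squared norm of a matrix such as $(\xi_l-\xi_H)\lambda-\lambda\xi_e$. Oscillations are commutator terms and leave $F$ unchanged.

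From (\ref{eps}) and (\ref{kin}) one now finds
\begin{equation}
 \frac{dF}{dt}\le2\sum_i\tr(\Phi C_i)
 =2\sum_i\left[S_i\im(\hat y_i^\dagger\Phi w_i)-W_i|\Phi\hat y_i|^2\right].
\end{equation}
Source and washout contain the same vector $\Phi\hat y_i$. Maximizing over this vector gives $dF/dt\le\sum_i|w_i|^2S_i^2/(2W_i)$, and therefore
\begin{equation}\label{FJ}
 F\le\sum_i|w_i|^2J_i\;,\qquad
 J_i=\int D_i\,\frac{(n_i-n_i^{\rm eq})^2}{n_i^{\rm eq}}\,dt\;.
\end{equation}

Since the total hypercharge $Y$ vanishes, $B-L$ may be replaced by $B-L-\frac8{11}Y$. Summed over species and families, one has $\sum\chi(B-L)^2=\frac{13}2$, $\sum\chi(B-L)Y=4$ and $\sum\chi Y^2=\frac{11}2$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{CS}
 \NBL^2\le F\,\sum\chi\left(B-L-\tfrac8{11}Y\right)^2=\frac{79}{22}\,F\;.
\end{equation}

It remains to estimate $J$, where we drop the index $i$. Because $dn^{\rm eq}/dz=-\gamma n^{\rm eq}$, the function $u=n/n^{\rm eq}-1$ satisfies
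\begin{equation}\label{u}
 u'=\gamma\,(1+u-Kzu)\;.
\end{equation}
Integrating $(u^2n^{\rm eq})'$ from the initial point $z_0$ gives
\begin{equation}\label{Jid}
 2J=u^2n^{\rm eq}\big|_{z_0}+\int_{z_0}^\infty\gamma n^{\rm eq}\,(2u+u^2)\,dz\;.
\end{equation}
Let $K\ge5$ and $u(z_0)=0$. Then $0\le u\le\frac14$. For $z\le1$ the upper limit follows from $n\le1$ and $n^{\rm eq}>0.81$. For $z\ge1$ it follows because (\ref{u}) gives $u'\le0$ at $u=\frac14$. Using $\int_0^\infty\gamma n^{\rm eq}dz/z=\pi/4$, we get
\begin{equation}
 2J\le\frac94\int\gamma n^{\rm eq}u\,dz\le\frac94\left(J\,\frac\pi{4K}\right)^{1/2},
 \qquad\mbox{so}\qquad J\le\frac{81\pi}{256K}<\frac1K\;.
\end{equation}
Hence, if the heavy neutrinos present in the plasma start in equilibrium and have $K_i\ge5$,
\begin{equation}\label{eff}
 \NBL^2\le\frac{79}{22}\sum_i\frac{|w_i|^2}{K_i}\;.
\end{equation}

For any smaller initial abundance, $u$ stays between $-1$ and the solution just considered. Equation (\ref{Jid}) then shows that it suffices to replace $1/K_i$ by $1/K_i+\frac12$.

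The bound (\ref{eff}) covers the transitions between flavour regimes as well as partially equilibrated spectators. Its dependence on $K$ cannot be improved. A decohered flavour with branching ratio $1/K$ can carry the $CP$ asymmetry $|w|/\sqrt K$, and its washout is of order one \cite{flav}.

\section{Neutrino masses and mixings}

Write the Dirac mass matrix as
\begin{equation}
 m_D=V\,d\,U^\dagger\;,\qquad d={\rm diag}(d_1,d_2,d_3)\;,\qquad 0<d_1\le d_2\le d_3\;,
\end{equation}
and let $e_1,e_2,e_3$ be the columns of $V$. No ansatz is made for $U$ or $V$. The mixings will enter only through
\begin{equation}\label{rho}
 \rho^2=m_1\,|e_3^Tm^{-1}e_3|=\Big|\sum_k\frac{m_1}{m_k}\,(\nu_k^\dagger e_3)^2\Big|\le1\;,
 \qquad\mu=\frac{m_1}{\rho^2}\;.
\end{equation}
For $m_1\to0$, $\rho$ becomes the overlap $|\nu_1^\dagger e_3|$.

Define the third-family mixing angle $\theta$ and a measurable angle $\theta_0$ by
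\begin{equation}
 \cos\theta=|V_{\tau3}|\;,\qquad\sin\theta_0=|(\nu_1)_\tau|\;.
\end{equation}
For $\theta\le\theta_0$, the triangle inequality for angles between rays gives $|\nu_1^\dagger e_3|\ge\sin(\theta_0-\theta)$. Hence
\begin{equation}\label{angle}
 \rho^2\ge\sin^2(\theta_0-\theta)-m_1/m_2\;.
\end{equation}
A vector $e_3$ orthogonal to $\nu_1$ exists exactly when $\theta\ge\theta_0$. The smallest angle belongs to the projection of the $\tau$ direction on the plane of $\nu_2$ and $\nu_3$.

The familiar formulae for the $M_i$ \cite{afs,dmr} are expansions in the ratios of the $d_i$, and they fail near level crossings. We replace them by inequalities which hold whenever $\rho\ne0$. With $\hat m=V^\dagger mV^*$, the see-saw relation reads
\begin{equation}\label{X}
 U^TMU=d\,\hat m^{-1}d\;,\qquad U^\dagger M^{-1}U^*=d^{-1}\hat m\,d^{-1}\;.
\end{equation}
The $33$ entry of the first matrix has modulus $d_3^2/\mu$ and cannot exceed the norm $M_3$. Since $|y_3|\le d_3$,
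\begin{equation}\label{M3}
 M_3\ge d_3^2/\mu\;,\qquad|a_3|^2\le\mu\;.
\end{equation}

Let $\hat m'$ be the upper left $2\times2$ block of $\hat m$. Cramer's rule gives $|\det\hat m'|=m_2m_3\rho^2$. The larger singular value of $\hat m'$ is at most $m_3$, so the smaller one is at least $m_2\rho^2$. Now the $k$-th largest singular value of a submatrix never exceeds that of the full matrix \cite{hj}. Applied to the upper left block of the second matrix in (\ref{X}), this yields
\begin{equation}\label{M12}
 M_2\le\frac{d_2^2}{m_2\rho^2}\;,\qquad M_1M_2\le\frac{d_1^2d_2^2}{m_2m_3\rho^2}\;.
\end{equation}

Next let $\{i,j\}=\{1,2\}$. The matrix $a_ia_i^T+a_3a_3^T=m-a_ja_j^T$ differs from $m$ by a matrix of rank one, so its norm is at least $m_2$. For $m_{12}=a_1a_1^T+a_2a_2^T=m-a_3a_3^T$ we use the triangle inequality. Together with (\ref{M3}),
\begin{equation}\label{Kmin}
 |a_1|^2,\ |a_2|^2\ge m_2-\mu\;,\qquad\|m_{12}\|\le m_3+\mu\;.
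\end{equation}

We turn to the $CP$ asymmetries and suppose that
\begin{equation}\label{hyp}
 M_2\ge2M_1\;,\qquad d_3\ge10\,d_2\;,\qquad\rho^4\ge3m_1/m_2\;.
\end{equation}
The first condition excludes the resonant solutions of \cite{afs} and is also imposed in \cite{dh26}. The third gives $\mu\le m_2/3$. Since $m_2\ge8.5$~meV, eq.~(\ref{Kmin}) then implies $K_1,K_2>5.24$. Equations (\ref{M3}) and (\ref{M12}) give $M_3\ge300M_2$. By (\ref{h}) and (\ref{M3}), the term $j=3$ in $8\pi v^2w_i$ therefore has length at most
\begin{equation}
 h(x_{i3})\,|y_3|^2\le1.51\,M_i\,\mu\;.
\end{equation}

For the remaining term, with $\{i,j\}=\{1,2\}$, write $y_j=p\,\hat y_i+y_\perp$, where $p=p_{ij}$. Up to a real multiple of $\hat y_i$ this term equals
\begin{equation}
 i\hat y_i\,f\im p^2+y_\perp\left[fp+\frac{p^*}{x_{ij}-1}\right].
\end{equation}
Its length is at most $h\,[(\im p^2)^2+|p|^2|y_\perp|^2]^{1/2}$. As in \cite{di}, this can be related to the light masses. The vector $M_jm_{12}\hat y_i^*$ equals $p\,y_j$ plus a real multiple of $\hat y_i$, so the square root is at most $M_j\|m_{12}\|$. By (\ref{h}), $h(x_{ij})M_j\le\frac52M_1$ for both choices of $i$. Altogether,
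\begin{equation}\label{w}
\begin{aligned}
 8\pi v^2|w_1|&\le\tfrac52M_1(m_3+2\mu)\;,\\
 8\pi v^2|w_2|&\le\tfrac52M_1(m_3+2\mu)+1.51\,M_2\,\mu\;.
\end{aligned}
\end{equation}
We insert (\ref{Kmin}) and (\ref{w}) into (\ref{eff}), and use $\sqrt2M_1\le\sqrt{M_1M_2}$ and (\ref{M12}). This proves the following statement.

\medskip\noindent
{\bf(A)} {\it Assume (\ref{hyp}). Let $N_1$ and $N_2$ start in equilibrium, and let $N_3$ be absent from the plasma. Then, for all mixing matrices and all rates of flavour and spectator processes,}
\begin{equation}\label{A}
 |\NBL|\le\frac1{8\pi v^2}\sqrt{\frac{79\,m_*}{22\,(m_2-\mu)}}
 \left[1.51\,\frac{d_2^2\,m_1}{m_2\,\rho^4}
 +\frac52\,\frac{d_1d_2\,(m_3+2\mu)}{\rho\,\sqrt{m_2m_3}}\right].
\end{equation}
{\it For smaller initial abundances the right-hand side is at most doubled.}
\medskip

The assumption on $N_3$ is mild at small $m_1$. Equations (\ref{M3}) and (\ref{hyp}) give $M_3\ge d_3^2\sqrt{3/(m_1m_2)}$, which exceeds $2\cdot10^{16}$~GeV for $d_3=100$~GeV and $m_1\le10^{-5}$~eV.

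According to (\ref{A}), the asymmetry vanishes for $m_1,d_1\to0$ unless $\nu_1^\dagger e_3\to0$. We now show that nothing more is required of $e_3$.

Take any $e_3\perp\nu_1$ and choose $e_1=\nu_1$. The matrices (\ref{X}) are then block diagonal. One heavy neutrino, which we call $N_0$, has
\begin{equation}\label{N0}
 y_0=d_1\nu_1\;,\qquad M_0=d_1^2/m_1\;,\qquad K_0=m_1/m_*\;.
\end{equation}
The other two, $N_c$ and $N_t$, couple only to the plane orthogonal to $\nu_1$. Their couplings and their masses $M_c<M_t$ are independent of $d_1$ and $m_1$, and $M_c\ge d_2^2/m_3$. (If $M_c=M_t$, displace $e_3$ by an arbitrarily small amount within the plane.) This block structure is the one used in \cite{db05}.

Choose $d_1^2=m_1M_c/2$, so that $M_0=M_c/2$. Let $q=\lambda_ca_c+\lambda_ta_t$ be any unit vector in the plane. Let $A$ be the antisymmetric matrix with first column $(0,\lambda_c,\lambda_t)^T$ and $A_{ct}=0$. At fixed heavy masses, multiply the matrix $(a_0,a_c,a_t)$ from the right by the complex orthogonal matrix $e^{\zeta A}$. This leaves $m$ unchanged \cite{ci} and turns $a_0$ into $a_0+\zeta q$, up to terms of relative order $\zeta^2$.

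Now let $\zeta\to0$ with $m_1/\zeta^2\to0$. Then $d_2$, $d_3$ and $e_3$ return to their prescribed values, while $d_1\to0$, $K_0\to0$ and $\hat y_0\to q$. Equation (\ref{eps}) gives
\begin{equation}
 \tr\varepsilon_0\to\frac{\im(q^\dagger Gq^*)}{8\pi v^2}\;,\qquad
 G={\cal Y}\begin{pmatrix}f(4)&0\\0&f(M_t^2/M_0^2)\end{pmatrix}{\cal Y}^T\;.
\end{equation}
Here ${\cal Y}=(y_c,y_t)$ is a $2\times2$ matrix with singular values $d_2$ and $d_3$. Therefore $\|G\|\ge f(4)\,d_2^2$, where $f(4)=0.898$. As $G$ is symmetric, $\im(q^\dagger Gq^*)$ takes both values $\pm\|G\|$ on unit vectors.

Since (\ref{kin}) is linear, the final asymmetry is the sum of a part sourced by $N_0$ and a remainder. The remainder tends to a number $N'$ independent of $q$, because $y_0\to0$.

For the first part, let $N_0$ start in equilibrium at $T\gg M_0$. Then $S_0\ge0$ and $\int S_0\,dt=1$. The fraction of decays occurring before any fixed $z$ is at most $K_0z^2/2$, which tends to zero. An asymmetry, once produced, remains bounded because $F$ does not increase. Its $B-L$ can therefore change only by a constant times the remaining integral of the $B-L$ violating rates. For $N_0$ this integral is at most $3\pi K_0/8\to0$, and for all other processes it vanishes as $z\to\infty$. Hence
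\begin{equation}
 \NBL\to N'\pm\frac{\|G\|}{8\pi v^2}\;.
\end{equation}
For one of the two signs the modulus is at least $f(4)\,d_2^2/(8\pi v^2)$. At $d_2=0.4$~GeV this is $1.89\cdot10^{-7}$, about three times the observed value
\begin{equation}
 \NBL^{\rm obs}=\eta_B/0.0096\simeq6.4\cdot10^{-8}\;.
\end{equation}
Combining this with (A), we obtain a sharp criterion.

\medskip\noindent
{\bf(B)} {\it Fix $d_2\ge0.24$~{\rm GeV}, $d_3\ge10\,d_2$, the mass ordering and all low-energy angles and phases. Consider models with $M_2\ge2M_1$ and the initial conditions of (A). A direction $e_3$ is a limit of such models with $|\NBL|\ge\NBL^{\rm obs}$ and $m_1,d_1\to0$ if and only if}
\begin{equation}\label{sum}
 \nu_1^\dagger e_3=0\;.
\end{equation}
{\it The possible third-family angles are exactly $\theta_0\le\theta\le90^\circ$.}
\medskip

Statement (B) concerns the magnitude of the asymmetry. The sign is reversed by conjugating all couplings, which changes neither $\theta$ nor $\theta_0$.

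The limit $K_0\to0$ is a device of the proof, and at very small $K_0$ the kinetic equations would have to include entropy production. The mechanism itself needs only $m_1/m_*\ll K_0\ll1$. There is room for this at $d_1=1$~MeV, where the construction has $m_1/m_*<6\cdot10^{-4}$.

The closest precursor of this converse is due to Davidson \cite{dav}. She noted that the lightest heavy neutrino can be successful for an up-quark-like $d_1$ in a small region with $m_1\lesssim m_2/100$. What is new in (B) is that (\ref{sum}) is necessary, and that every solution of (\ref{sum}) is allowed.

\section{Numerical results}

All numbers below are evaluations of closed formulae. We use the reference values of \cite{dh26},
\begin{equation}\label{ref}
 (d_1,d_2,d_3)=(\alpha_1\cdot1\;{\rm MeV},\ \alpha_2\cdot0.4\;{\rm GeV},\ \alpha_3\cdot100\;{\rm GeV})\;,
\end{equation}
and the oscillation parameters quoted there. For normal ordering and small $m_1$ the best fit gives
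\begin{equation}\label{data}
 m_2=8.68\;{\rm meV},\quad m_3=50.11\;{\rm meV},\quad
 |(\nu_k)_\tau|^2=(0.212,\,0.270,\,0.518)\;.
\end{equation}
Thus $\theta_0=27.4^\circ$, and $\theta_0>14^\circ$ throughout the $3\sigma$ ranges. For inverted ordering the best fit gives $m_2=49.1$~meV and $\theta_0=41.5^\circ$.

For both orderings $m_2\ge8.5$~meV and $m_3/m_2\le6$. Requiring $|\NBL|\ge6.3\cdot10^{-8}$ in (\ref{A}), with $\mu\le m_2/3$, we find the necessary condition
\begin{equation}\label{nec}
 4.2\,\alpha_2^2\,\frac{m_1}{m_2\,\rho^4}+0.047\,\frac{\alpha_1\alpha_2}\rho\ge1\;.
\end{equation}
For $\alpha_2\ge1$ this holds trivially when the last hypothesis in (\ref{hyp}) fails, so that hypothesis can be dropped.

Consider exact up-quark masses, $\alpha_i=1$. For $m_1\to0$, eq.~(\ref{nec}) gives $|\nu_1^\dagger e_3|\le0.047$. The finite up-quark mass therefore lowers the threshold $\theta_0$ by at most $2.7^\circ$. For smaller angles, (\ref{angle}) and (\ref{nec}) bound $m_1$ from below, whatever the mixing of the first two families:
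\begin{center}
\begin{tabular}{l|c|c}
 ordering & $\theta\le2.4^\circ$ & $\theta\le13^\circ$\\ \hline
 normal & $m_1>5\cdot10^{-5}$ eV & $m_1>6\cdot10^{-6}$ eV\\
 inverted & $m_1>1.4\cdot10^{-3}$ eV & $m_1>4.8\cdot10^{-4}$ eV
\end{tabular}
\end{center}
We do not claim that these constants are optimal. When all three angles of $V$ are CKM-like, the scans of \cite{dbs,dh25} give larger numbers, since they use a definite description of the washout. The entries of the table need neither that description nor the restriction on the other angles.

Above the threshold the lower bound disappears, even when $d_1$ is held fixed. To see this, take the block-diagonal configuration (\ref{N0}) without the rotation $e^{\zeta A}$, and set
\begin{equation}\label{ex}
\begin{aligned}
 a_c&=\sqrt{m_2}\,\cos\omega\;\nu_2+\sqrt{m_3}\,\sin\omega\;\nu_3\;,\\
 a_t&=-\sqrt{m_2}\,\sin\omega\;\nu_2+\sqrt{m_3}\,\cos\omega\;\nu_3\;.
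\end{aligned}
\end{equation}
This reproduces $m$ exactly for every complex $\omega$. We use the data (\ref{data}), choose the Majorana phase so that $(\nu_2)_\tau$ and $(\nu_3)_\tau$ are real and positive, and take $\omega=-0.35+0.125\,i$. With masses in meV,
\begin{equation}
\begin{gathered}
 |a_c|^2=14.47\;,\qquad|a_t|^2=46.16\;,\qquad a_c^\dagger a_t=-13.34-7.43\,i\;,\\
 a_{c\tau}=-0.311+0.666\,i\;,\qquad a_{t\tau}=5.352+0.039\,i\;.
\end{gathered}
\end{equation}

The Dirac masses are exactly $d_2$ and $d_3$ if
\begin{equation}
 M_c|a_c|^2+M_t|a_t|^2=d_2^2+d_3^2\;,\qquad M_cM_t\,m_2m_3=d_2^2d_3^2\;.
\end{equation}
For $\alpha_i=1$ the three heavy masses are then
\begin{equation}\label{masses}
 M_c=1.70\cdot10^{10}\;{\rm GeV},\quad M_t=2.17\cdot10^{14}\;{\rm GeV},\quad
 M_0=10^8\;{\rm GeV}\,\frac{10^{-5}\;{\rm eV}}{m_1}\;.
\end{equation}
The vector $e_3$ is nearly parallel to $a_t$, which gives $\theta=38^\circ$. The first two masses are close to the values $M_1\simeq2\cdot10^{10}$~GeV and $M_3\simeq2\cdot10^{14}$~GeV of \cite{plu}, so the indication of a high $B-L$ breaking scale is retained.

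The asymmetry is produced by $N_c$, whose mass lies in the two-flavour regime. As in \cite{dh26}, we assume that $N_t$ is not produced, take a thermal initial abundance for $N_c$ and neglect spectator effects. The $\tau$ flavour and the sum of the other two, denoted by $\perp$, then evolve independently \cite{flav}. For $M_t\gg M_c$, eq.~(\ref{eps}) reduces to
\begin{equation}
 \varepsilon_\alpha=\frac{3M_c}{16\pi v^2}\,
 \frac{\im\left[a_{c\alpha}^*a_{t\alpha}\,a_c^\dagger a_t\right]}{|a_c|^2}\;,
\end{equation}
and the washout parameters are $K_\alpha=|a_{c\alpha}|^2/m_*$. One finds
\begin{equation}
 \varepsilon_\tau=1.38\cdot10^{-7},\quad K_\tau=0.50\;,\qquad
 \varepsilon_\perp=3.2\cdot10^{-7},\quad K_\perp=12.9\;.
\end{equation}

The source $S_c$ is positive and has unit integral, and the integrated washout in flavour $\alpha$ is $3\pi K_\alpha/8$. Both contributions are therefore positive, and
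\begin{equation}\label{low}
 \NBL\ge\varepsilon_\tau\,e^{-3\pi K_\tau/8}>7.6\cdot10^{-8}\;.
\end{equation}
The efficiency formula used in \cite{dh26} gives $1.2\cdot10^{-7}$.

The state $N_0$ has no $CP$ asymmetry and does not contribute to that of $N_c$, because $y_0$ is orthogonal to $y_c$ and $y_t$. Its integrated washout is $3\pi m_1/(8m_*)$, which is below $1.1\%$ for $m_1\le10^{-5}$~eV. This is well within the margin in (\ref{low}). Reversing $\im\omega$ reverses $\varepsilon_\tau$ and $\varepsilon_\perp$. By continuity the observed asymmetry is attained, with its sign, at an intermediate value of $\im\omega$.

\medskip\noindent
{\bf(C)} {\it Let the Dirac masses equal the up-type quark masses, and take the best-fit oscillation parameters for normal ordering. For every $0<m_1\le10^{-5}$~{\rm eV} there is a choice of $V$ and of the Majorana phases for which the two-flavour Boltzmann equations yield the observed baryon asymmetry.}
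\medskip

These solutions involve no cancellations in the see-saw formula, since $|\cos\omega|$ and $|\sin\omega|$ are below one. Nor do they rely on a level crossing. At $m_1=10^{-6}$~eV the heavy masses are $10^9$, $1.7\cdot10^{10}$ and $2.2\cdot10^{14}$~GeV, and the second state produces the asymmetry. At $m_1=10^{-8}$~eV they are $1.7\cdot10^{10}$, $10^{11}$ and $2.2\cdot10^{14}$~GeV, and the lightest state produces it.

The solutions do require $V$ to be correlated with $\nu_1$. By (\ref{nec}), such a correlation is unavoidable for $e_3$ at small $m_1$. The allowed region is thus a thin neighbourhood of the set (\ref{sum}), which a random scan over $V$ can easily miss.

\section{Supersymmetric extension}

The inequalities (\ref{M3})--(\ref{Kmin}) are algebraic and hold with supersymmetry as well. In (\ref{eps}), $v$ becomes $v\sin\beta$, the term $1/(x-1)$ is doubled, and $f$ is replaced by \cite{crv}
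\begin{equation}
 f_s(x)=\sqrt x\left[\ln\frac{1+x}x+\frac2{x-1}\right].
\end{equation}
Since $\sqrt x\,\ln(1+1/x)\le(1+x)^{-1/2}$, the bounds (\ref{h}) and (\ref{w}) hold with their right-hand sides doubled.

We assume, as is customary, that particles and their superpartners share a chemical potential. The kinetic equations \cite{plu2,dnn} then have the form (\ref{kin}) for entire supermultiplets, with different numerical constants and a smaller $m_*$. The derivation of (\ref{A}) goes through with a different overall factor, which we have not evaluated. This factor does not affect the limit $m_1,d_1\to0$, so (\ref{sum}) remains necessary.

In the converse, $f(4)=0.898$ is replaced by $f_s(4)=1.78$. The number of heavy neutrinos and sneutrinos per unit entropy is about $2\cdot106.75/228.75=0.93$ times its non-supersymmetric value, and the sphaleron conversion factor is nearly unchanged. The guaranteed asymmetry is therefore larger than before. Under the stated assumption, (B) holds with the same threshold $\theta_0$.

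This matters for lepton flavour violation. The entries $(m_Dm_D^\dagger)_{e\tau}$ and $(m_Dm_D^\dagger)_{\mu\tau}$, which feed into the slepton masses, have the combined magnitude $\frac12d_3^2\sin2\theta$, up to terms of order $d_2^2$. For $27^\circ\le\theta\le63^\circ$ this is about ten times its value for CKM-like mixing.

\section{Summary}

We have studied leptogenesis with SO(10)-like Dirac masses, without an ansatz for the mixings and with only the condition $M_2\ge2M_1$ on the heavy spectrum. The free energy of the asymmetries limits the efficiency for any rates of flavour decoherence and spectator processes. Together with exact inequalities for the heavy masses, this gives the upper bound (\ref{A}), which depends on the mixings through a single number.

When the first-family masses are negligible, an asymmetry of the observed size can be generated precisely if the heaviest Dirac neutrino has no component along the lightest mass eigenstate. This fixes a minimal third-family mixing angle in terms of oscillation data. Its best-fit values are $27^\circ$ for normal and $41^\circ$ for inverted ordering.

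A lower bound on the lightest neutrino mass is therefore a consequence of small third-family mixing, and does not follow from the SO(10) mass spectrum alone. With a third-family angle near $38^\circ$, exact up-quark masses account for the baryon asymmetry however small $m_1$ is.

\end{document}
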